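\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\Om}{\overline\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{\Large\bf Short time well-posedness of Hughes' pedestrian flow model in several space dimensions}
\author{Claude}
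\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove short time existence, uniqueness and stability of smooth solutions of Hughes' model in every dimension $d\ge2$, without regularising either equation. Vacuum and outflow through the exit are allowed. The proof is a contraction argument for a symmetric form of the system. When the crowd covers points with several optimal routes, we construct piecewise smooth solutions and find the sharp condition for their uniqueness. For Hughes' travel-time cost, the competing routes must form an obtuse angle.
\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain with smooth boundary $\Gamma$. Hughes' model \cite{H} for the evacuation of $\Omega$ through $\Gamma$ is the system
\begin{equation}\label{P}
\begin{cases}
\rho_t-\dv\Big(\rho\,v(\rho)\dfrac{D\phi}{|D\phi|}\Big)=0,\qquad |D\phi|=c(\rho)&\text{in }\Omega\times(0,T),\\[2mm]
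\phi=0\ \text{ on }\Gamma\times(0,T),\qquad \rho(\cdot,0)=\rho_0&\text{in }\Omega .
\end{cases}
\end{equation}
Here $\rho$ is the density of a crowd and $v(\rho)$ is its walking speed. The potential $\phi$ is the cost of the cheapest way out,
\begin{equation}\label{cost}
\phi(x,t)=\inf\Big\{\int_\gamma c(\rho(\cdot,t))\,d\ell:\ \gamma\text{ is a Lipschitz curve in }\Om\text{ from }x\text{ to }\Gamma\Big\}.
\end{equation}
The basic example is $v=1-\rho$ with the travel-time cost $c=1/v$.

We ask whether \eqref{P} is well posed for regular data. Three features stand in the way: 1) $\rho$ is propagated forward in time, while $\phi$ is propagated at each frozen time from the exit, against the flow; 2) the equation for $\rho$ contains $D^2\phi$, and neither equation is smoothing; 3) the walking direction jumps at the \emph{turning points}, where the cheapest path is not unique.

We write $\rho_0=r_0^2$ and fix a compact set $K\subset\Om$ containing its support. A \emph{route} of $x$ is a cheapest path from $x$ to $\Gamma$ for the density $\rho_0$. The assumptions are listed in Section \ref{setting}. In short, (A1)--(A2) concern smoothness and monotonicity, (A3) excludes focal points from $K$, and (A4) is an explicit inequality at the turning points in $K$. Put $s=d+6$.

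\begin{theorem}\label{T1}
Assume (A1)--(A3), and that each point of $K$ has only one route. There are $\overline T,\eps_0,C>0$ with the following property. For every $T\le\overline T$ and every $r_1\in C^\infty(\Om)$ supported in $K$ with $\|r_1-r_0\|_{H^s}\le\eps_0$, there is exactly one $r\in C^\infty(\Om\times[0,T])$ such that $r(\cdot,0)=r_1$ and $\rho=r^2$ solves \eqref{P} with datum $r_1^2$. The potential is smooth near the support of $\rho$, and any two of these solutions satisfy
\[
\sup_{t\le T}\|r(t)-r'(t)\|_{L^2(\Omega)}\le C\|r_1-r_1'\|_{L^2(\Omega)} .
\]
If $r_0=0$, every $T<\infty$ is allowed, and $\rho$ vanishes after a finite time.
\end{theorem}

At a turning point, let $-n_1,-n_2,\dots$ be the unit directions in which its routes start. Set
\[
\mu(\rho)=-\frac{v'(\rho)\,c(\rho)}{v(\rho)\,c'(\rho)} .
\]

\begin{theorem}\label{T2}
Assume (A1)--(A4). There is $\overline T>0$ such that the following holds for all $T\in(0,\overline T]$.
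\begin{itemize}
\item[(i)] Problem \eqref{P} has a piecewise smooth entropy solution on $[0,T]$, in the sense of Definition \ref{def}.
\item[(ii)] It is the only piecewise smooth solution if, at every turning point $x\in K$,
\begin{equation}\label{U}
|n_i+n_j|^2<\mu(\rho_0(x))\,|n_i-n_j|^2\qquad\text{for all }i\ne j.
\end{equation}
\item[(iii)] If the opposite strict inequality holds at one point with exactly two routes and $\rho_0(x)>0$, there are infinitely many piecewise smooth entropy solutions on $[0,T]$.
\end{itemize}
\end{theorem}

For $c=1/v$ one has $\mu\equiv1$, and \eqref{U} reads $n_i\cdot n_j<0$.

The plan of the proof resembles that in the work of Cirant, Gianni and Mannucci \cite{CGM} on backward-forward parabolic systems of Mean-Field Games; see \cite{BDMW} for the link between such games and \eqref{P}. In their systems too, the equation for the density is linear in the Hessian of the value function. They truncate the system and iterate in a space where the top derivatives of the value function are only integrable in time, while the lower ones are bounded. Smallness comes from H\"older's inequality in time, and the truncation is removed at the end. In \cite{CGM} the derivatives lost through the Hessian are recovered by diffusion. Here they are recovered by a cancellation: in the unknowns $r=\sqrt\rho$ and $n=D\phi/|D\phi|$ the system is symmetric. As a result, $n$ has as many derivatives as $r$ after integration in time, although the estimate at a fixed time gives one fewer.

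We borrow three devices. A power of the density was used to symmetrise a system at vacuum in \cite{MUK}. The reduction of a characteristic initial value problem to a standard one is due to Rendall \cite{Re}. Part (iii) uses geometric optics \cite{Lax}, in the place of the Fourier mode in the counterexample of \cite{CGM}.

The existing theory of \eqref{P} is essentially one-dimensional, and the survey \cite{Sur} points out the lack of results in the plane. For $d=1$, a regularised model was solved in \cite{DMPW}, and Riemann problems were solved in \cite{AD,EGR}. Existence with vacuum around the turning point was proved in \cite{AGR}. For affine costs, existence for general data is in \cite{ARS,AG}, and partial uniqueness and stability results are in \cite{ARS,AFRS}. For $d\ge2$, radial solutions are studied in \cite{GV}, a version with diffusion is discussed in \cite{J}, and modified systems are treated in \cite{CGR,EIJU,W}. We know of no earlier theorem on existence and uniqueness of smooth solutions of \eqref{P} for $d\ge2$ without symmetry. The threshold \eqref{U} cannot be seen when $d=1$, since then $n_1+n_2=0$.

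Section \ref{setting} contains the assumptions and the tools. The theorems are proved in Section \ref{proofs}, which ends with the counterexample (iii). Section \ref{appl} gives applications to the travel-time cost. The linear estimates are proved in the Appendix.

\medskip
\noindent\emph{Notations}: $q(\rho)=\rho v(\rho)$, $\nu$ is the inner unit normal of $\Gamma$, $d\ell$ is Euclidean arc length, and $D$ is the gradient in space. For $n\in\R^d$ we put $\Pi=I-n\otimes n$. Smooth means $C^\infty$ up to the boundary. Neighbourhoods and balls in $\Om$ are relative to $\Om$. The constant $C$ may change from line to line.

\section{Assumptions and preliminary results}\label{setting}
The first two assumptions are the following.
\begin{itemize}
\item[(A1)] $v,c\in C^\infty([0,1))$ are positive, $v'<0$ and $c'>0$.
\item[(A2)] $\rho_0=r_0^2<1$, where $r_0\in C^\infty(\Om)$ is supported in $K$. Moreover $q'>0$ on $[0,\max_\Gamma\rho_0]$.
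\end{itemize}
Extend $r_0$ to a smooth compactly supported function on $\R^d$ with $r_0^2<1$. Let $\dist_0$ be the distance of the metric $c(\rho_0)^2dx^2$, and let $\phi_0=\dist_0(\cdot,\Gamma)$. For $y\in\Gamma$, let $\sigma\mapsto\Phi(y,\sigma)$, $\sigma\ge0$, be the unit speed geodesic that leaves $y$ in the direction $\nu(y)$. Routes are arcs of these geodesics, so we identify them with the points of the compact set
\[
\cR=\{\xi=(y,\sigma):\ \Phi(y,[0,\sigma])\subset\Om,\ \phi_0(\Phi(\xi))=\sigma\}=\{\sigma\le\mathfrak t(y)\}.
\]
A route $\xi$ is \emph{focal} if $d\Phi(\xi)$ is singular. Let $\cR_1$ be the set of $\xi\in\cR$ that are the only route of $\Phi(\xi)$, and let $\cR_2=\cR\setminus\cR_1$. We use the classical fact that every $(y,\sigma)$ with $\sigma<\mathfrak t(y)$ is non-focal and belongs to $\cR_1$; see for instance \cite{MM}.

Where $d\Phi$ is invertible we use $x=\Phi(\xi)$ as coordinates, and we write $r_0$ for $r_0\circ\Phi$. By Gauss' lemma, $D\sigma=c(\rho_0)n_0$, where $n_0$ is the Euclidean unit tangent to the geodesics. Put
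\[
\theta(\xi)=\int c'(\rho_0)\dv\big(q(\rho_0)n_0\big)\,d\ell ,
\]
the integral being taken along the geodesic from $(y,0)$ to $\xi$. If $\xi_1,\xi_2,\dots$ are the routes of a point, we write $n_i=n_0(\xi_i)$ and $\theta_i=\theta(\xi_i)$. The vectors $n_i$ are distinct, because a geodesic is determined by its tangent at one point.
\begin{itemize}
\item[(A3)] No point of $K$ has a focal route.
\item[(A4)] At every turning point $x\in K$ one has $\beta_1^2+\beta_2^2<c(0)^2$, where
\[
\beta_1=\max_{i\ne j}\frac{c(\rho_0(x))\,|n_i+n_j|}2,\qquad
\beta_2=\max_{i\ne j}\frac{|\theta_i-\theta_j|}{v(\rho_0(x))\,|n_i-n_j|}.
\]
\end{itemize}

\begin{remark}
The last part of (A2) says that the exit is not jammed. The number $\theta_i$ is the initial rate of change of the cost of route $i$. Assumption (A4) will ensure that the crowd splits along the turning set and that nobody gains by entering the empty gap. For $d=1$ and $c(0)=1$ it becomes $|\theta_1-\theta_2|<2v$, the condition for the formation of vacuum found in \cite{AD}.
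\end{remark}

Let $\widehat S\subset\cR$ be the compact set of all initial arcs $(y,\sigma')$, $\sigma'\le\sigma$, of the routes $(y,\sigma)$ of points of $K\cup\Gamma$. Put $S=\Phi(\widehat S)$. All routes of points of $S$ are non-focal and belong to $\widehat S$. A \emph{tube} is a set $\{0\le\sigma\le b(y)\}$, where $b$ is smooth and $\sigma<b(y)$ on $\widehat S$.

\begin{lemma}\label{geo}
Assume (A1)--(A3).
\begin{itemize}
\item[(a)] Every neighbourhood of $\widehat S$ contains a tube.
\item[(b)] Each $x_*\in S$ has finitely many routes $\xi_i$. On a small ball around $x_*$, let $\iota_i$ be the local inverse of $\Phi$ through $\xi_i$, and let $\sigma_i=\sigma\circ\iota_i$. The routes of a point $x$ of this ball are the $\iota_i(x)$ with $\sigma_i(x)=\min_j\sigma_j(x)$. In particular $\cR_1$ is open near $\widehat S$.
\item[(c)] If the tube $\{\sigma\le b_1(y)\}$ is thin enough, then $\min(\mathfrak t,b_1)$ is locally the minimum of finitely many smooth functions. Their graphs lie in $\{\sigma=b_1\}$ or in the hypersurfaces $\iota_i(\{\sigma_i=\sigma_j\})$.
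\end{itemize}
\end{lemma}
\begin{proof}
(a) Near each $y$ a constant $b$ works, by compactness of $\widehat S$. Patch these constants with a partition of unity.

(b) Non-focal routes are isolated in their fibre, so there are finitely many. Since $\cR$ is compact, all routes of points near $x_*$ are near the $\xi_i$. Finally $\sigma_i\ge\phi_0$, with equality exactly at routes.

(c) A thin tube is covered by the images of the maps $\iota_i$. There $\cR=\{\sigma_i\le\sigma_j\ \forall j\}$, and $\partial_\sigma(\sigma_i-\sigma_j)$ is close to $1-n_i\cdot n_j>0$ for $j\neq i$. Apply the implicit function theorem.
\end{proof}

Fix a tube $M=\{\sigma\le b(y)\}$ on which $\Phi$ is a local diffeomorphism and sends $\{\sigma>0\}$ into $\Omega$. Put $z=\sigma/b(y)$, so that $M\simeq\Gamma\times[0,1]$ and $n_0\cdot Dz>0$. Choose $z_*<1$ with $\widehat S\subset\{z<z_*\}$. We also use a sufficiently thin tube $M_1=\{\sigma\le b_1(y)\}\subset\{z<z_*\}$, which is fixed in the proofs before $\overline T$ is chosen. Set
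\[
g_0=\min(\mathfrak t,b_1)(y)-\sigma,\qquad G=\{g_0>0\}.
\]
One may think of $G$ as a neighbourhood of the crowd and of its routes, cut open along the turning set.

\begin{definition}\label{def}
A \emph{solution} of \eqref{P} is a function $\rho\in C([0,T];L^1(\Omega))$ with $0\le\rho\le\sup\rho<1$ and $\rho(0)=\rho_0$, lower semicontinuous in $x$, with the following property. If $\phi$ is given by \eqref{cost}, then $|D\phi|=c(\rho)$ a.e.\ in $\{\rho>0\}$, and the conservation law holds in distributions, with zero flux where $\rho=0$.

It is an \emph{entropy solution} if two more conditions hold. First, near each point of $\Omega\times(0,T)$ there is a smooth unit field $n$, equal to $D\phi/|D\phi|$ where $\rho>0$, for which Kruzhkov's inequalities
\begin{equation}\label{ent}
\cE(\rho)_t-\dv(\cF(\rho)n)-\big(\cE'(\rho)q(\rho)-\cF(\rho)\big)\dv n\le0
\end{equation}
hold for all smooth convex $\cE$, with $\cF'=\cE'q'$ and $\cE(0)=\cF(0)=0$. Second, $q'\ge0$ between $0$ and the trace of $\rho$ on $\Gamma$; this gives the exit condition of \cite{BLN}.

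A solution is \emph{piecewise smooth} if there is a smooth pair $(r,n)$ on $M\times[0,T]$, with $|n|=1$ and $(r,n)(\cdot,0)=(r_0,n_0)$ on $G$, such that the following holds for $t>0$. Let $G_t$ be the image of $G$ under the flow of $-v(r^2)n$, trajectories being removed when they cross the exit. Then $\Phi$ is injective on $G_t$, $\rho(\cdot,t)=0$ outside $\Phi(G_t)$, and
\[
\rho\circ\Phi=r^2,\qquad (D\phi)\circ\Phi=c(r^2)n\qquad\text{on }G_t .
\]
\end{definition}
Thus each piece of the crowd moves with its pedestrians and stays smooth up to its rear edge. Nothing is required of $(r,n)$ outside $G_t$.

The next lemma will show that routes constructed near $S$ are globally optimal.

\begin{lemma}\label{ver}
For every open neighbourhood $O$ of $S$ there are $a>0$ and a neighbourhood $O_*\subset O$ of $S$ with the following property. Let $\rho$ be a Borel density with cost $\phi$. Let $\psi:O\to\R$ vanish on $\Gamma$, and suppose that $|\psi-\phi_0|<a$ and
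\begin{equation}\label{sub}
|\psi(x)-\psi(x')|\le\int_\gamma c(\rho)\,d\ell\qquad\text{for all Lipschitz curves }\gamma\subset O\text{ from }x\text{ to }x'.
\end{equation}
Then $\psi\le\phi$ in $O_*$.
\end{lemma}
\begin{proof}
Let $\psi_0(x)=\max_{x'\in S}\big(\phi_0(x')-\dist_0(x',x)\big)$. Then $\psi_0\le\phi_0$. Equality means that $x$ lies on a route of a point of $S$, that is, $x\in S$. Put $O_a=\{\phi_0-\psi_0<a\}$, choose $a$ with $O_{4a}\subset O$, and let $O_*=O_a$.

Define $\Psi=\min(\psi,\psi_0+2a)$ in $O_{4a}$ and $\Psi=\psi_0+2a$ elsewhere. Then $\Psi=\psi$ in $O_a$, and $\Psi=\psi_0+2a$ outside $O_{3a}$. The function $\psi_0$ satisfies \eqref{sub} along curves that avoid $S$, since there $c(\rho_0)=c(0)\le c(\rho)$. Inequality \eqref{sub} is local along curves and is preserved by minima. Hence $\Psi$ satisfies it in all of $\Om$. As $\Psi=0$ on $\Gamma$, we get $\Psi\le\phi$.
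\end{proof}

We now symmetrise the system. Let $\kappa=cv/(4c')>0$, and evaluate $v,c,q',\kappa$ at $r^2$. Consider
\begin{equation}\label{sym}
\begin{cases}
r_t-q'\,n\cdot Dr-\tfrac12rv\,\Pi:Dn=0,\\
\kappa\,(n\cdot D)n-\tfrac12rv\,\Pi Dr=0 .
\end{cases}
\end{equation}
With $U=(r,n)$ this reads $EU_t+\sum_jA(U;e_j)\partial_jU=0$, where the matrices
\[
E=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
A(U;\eta)=\begin{pmatrix}-q'\,n\cdot\eta&-\frac12rv\,(\Pi\eta)^{T}\\[1mm]-\frac12rv\,\Pi\eta&\kappa\,(n\cdot\eta)I\end{pmatrix}
\]
are symmetric.

\begin{lemma}\label{equiv}
Let $r$ and $n$ be smooth.
\begin{itemize}
\item[(a)] If $|n|=1$, the first equation of \eqref{sym} is equivalent to $(r^2)_t=\dv(q(r^2)n)$. If moreover $c(r^2)n$ is a gradient, the second equation holds.
\item[(b)] Suppose that the second equation holds in $M$, that $n\cdot Dz>0$, and that $n=\nu$ on $\{z=0\}$. Then $|n|=1$ and $c(r^2)n=D\varphi$ for a smooth $\varphi$ that vanishes on $\{z=0\}$.
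\end{itemize}
\end{lemma}
\begin{proof}
The second equation is $(n\cdot D)n=\Pi D\log c(r^2)$.

(a) If $|n|=1$, then $\Pi:Dn=\dv n$, and the conservation law is $2r$ times the first equation. Conversely, the conservation law gives the first equation on the closure of $\{r\ne0\}$, and elsewhere that equation is trivial. If $p=cn$ is a gradient, then $(p\cdot D)p=cDc$, which is the second equation.

(b) The integral curves of $n$ start on $\{z=0\}$, fill $M$, and solve
\begin{equation}\label{ode}
\dot x=n,\qquad \dot n=\Pi D\log c(r^2),\qquad (x,n)(0)=(y,\nu(y)).
\end{equation}
This system preserves $|n|=1$. Hence $p=cn$ satisfies $(p\cdot D)p_k=p\cdot\partial_kp$. Define $\varphi$ by $p\cdot D\varphi=|p|^2$ and $\varphi|_{z=0}=0$. Then $e=p-D\varphi$ vanishes on $\{z=0\}$ and solves $(p\cdot D)e_k=-\partial_kp\cdot e$. So $e=0$.
\end{proof}

To avoid boundary conditions on $\{z=1\}$ we modify the first equation there. Put
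\[
A_\chi(U;\eta)=A(U;\eta)+\chi(z)(n_0\cdot\eta)E ,
\]
where $\chi\ge0$ is smooth, $\chi=0$ for $z\le z_*$, and $\chi(1)$ is large. Let $U_0=(r_0,n_0)$. The lower right block of $A(U_0;Dz)$ is positive definite. So there are $\delta_0,\alpha_0,\Lambda>0$ such that $|U-U_0|\le\delta_0$ implies $r^2\le1-\alpha_0$ and
\begin{equation}\label{struct}
\begin{aligned}
&n\cdot Dz\ge\alpha_0,\quad \Lambda E+A_\chi(U;Dz)\ge\alpha_0I&&\text{in }M,\\
&(\chi n_0-vn)\cdot Dz>0,\quad A_\chi(U;Dz)\ge\alpha_0I&&\text{on }\{z=1\},\\
&q'(r^2)\ge\alpha_0&&\text{on }\{z=0\}.
\end{aligned}
\end{equation}
In terms of $V=U-U_0=(u,w)$, the modified system is
\begin{equation}\label{mod}
\cL[V]V=(f,0),\qquad \cL[\hat V]=E\partial_t+\sum_jA_\chi(U_0+\hat V;e_j)\partial_j+B(\xi,\hat V).
\end{equation}
Here $B$ is a smooth matrix with $B(\xi,V)V=\sum_j\big(A_\chi(U_0+V;e_j)-A_\chi(U_0;e_j)\big)\partial_jU_0$, and $(f,0)=-\sum_jA_\chi(U_0;e_j)\partial_jU_0$. The last $d$ components vanish by Lemma \ref{equiv}(a). Note that $f=0$ if $r_0=0$.

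Let $Z_0=\partial_z$, and let $Z_1,Z_2,\dots$ be finitely many vector fields that span the tangent spaces of $\Gamma$. On $\Gamma\times[0,1]$ they commute with $Z_0$. For words $Z^I$ in these fields we put
\[
[V]_k=\sum_{|I|\le k}|Z^IV|,\qquad \omega=e^{-\lambda(z+\Lambda t)},\qquad \|V(t)\|_k^2=\int_M\omega\,[V]_k^2\,dx .
\]
Finally, let $k^*=\lfloor k/2\rfloor+1$, $M_T=M\times[0,T]$ and $\Gamma_T=\{z=0\}\times[0,T]$.

\begin{proposition}\label{lin}
Let $\hat V=(\hat u,\hat w)$ be smooth on $M_T$, with $|\hat V|\le\delta_0$ and $\hat w=0$ on $\Gamma_T$. Write $\cL=\cL[\hat V]$.

(a) For every smooth $V=(u,w)$ and all $\lambda\ge\lambda_0$,
\begin{equation}\label{E}
\sup_t\|u\|_0^2+\lambda\int_0^T\|V\|_0^2+\int_{\Gamma_T}\omega u^2\le C\Big(\|u(0)\|_0^2+\int_{\Gamma_T}\omega|w|^2+\frac1\lambda\int_0^T\|\cL V\|_0^2\Big).
\end{equation}

(b) For every $u_0\in C^\infty(M)$ the problem
\begin{equation}\label{LP}
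\cL V=(f,0),\qquad u(\cdot,0)=u_0,\qquad w=0\ \text{ on }\Gamma_T
\end{equation}
has a unique smooth solution. If $k\ge2$, $\lambda\ge\lambda_k$ and $m=\sup_{M_T}[V]_{k^*}$, then
\begin{gather}
\sup_t\|u\|_k^2+\lambda\int_0^T\|V\|_k^2\le C\Big(\|u_0\|_{H^k}^2+T\|f\|_{H^k}^2+m^2\int_0^T\big(\lambda^{-1}\|\hat V\|_k^2+\lambda\|\hat V\|_{k-1}^2\big)\Big),\label{L1}\\
\|w\|_{k-1}\le C\Big(\|u\|_k+m\big(\lambda^{-1}\|\hat V\|_{k-1}+\|\hat V\|_{k-2}\big)\Big)\qquad\text{at every time}.\label{L2}
\end{gather}
The constants $C$ and $\lambda_k$ do not depend on $T$ or $\lambda$. They depend on $\hat V$ only through a bound for $[\hat V]_{k^*}$, with $k=0$ in (a).
\end{proposition}
\begin{proof}
See the Appendix.
\end{proof}

\section{The well-posedness theorems}\label{proofs}
We first solve \eqref{mod} on the tube and then return to $\Omega$.

\begin{proof}[Proof of Theorem \ref{T1} and Theorem \ref{T2}(i)]
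{\bf Step 1: the fixed point space.} Fix $T_0>0$. Let $T\le T_0$ and $u_0\in C^\infty(M)$, and put
\[
\eps=\|u_0\|_{H^s}+T^{1/2}\|f\|_{H^s},\qquad
\|V\|_{\cX^k}=\sup_t\|u\|_{H^k}+\sup_t\|w\|_{H^{k-1}}+\|w\|_{L^2(0,T;H^k)}.
\]
For $k\ge s=d+6$ we have $k-1>(k+1)^*+d/2$. Therefore
\begin{equation}\label{sob}
\sup_{M_T}\,[V]_{(k+1)^*}\le C\|V\|_{\cX^k},
\end{equation}
with $C$ independent of $T$. Let $\cX_\delta$ be the set of smooth $\hat V$ with $\hat w=0$ on $\Gamma_T$ and $\|\hat V\|_{\cX^s}\le\delta$. For small $\delta$, Proposition \ref{lin} applies to every $\hat V\in\cX_\delta$. We denote the solution of \eqref{LP} by $\mathcal T\hat V$.

{\bf Step 2: $\cX_\delta$ is invariant.} Let $V=\mathcal T\hat V$. Use \eqref{L1} and \eqref{L2} with $k=s$ and $\lambda=\lambda_s$. The weight is bounded below in terms of $T_0$, and $m\le C\|V\|_{\cX^s}$ by \eqref{sob}. Thus
\[
\|V\|_{\cX^s}\le C_1\big(\eps+\delta\|V\|_{\cX^s}\big),\qquad C_1=C_1(T_0).
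\]
Fix $\delta\le1/(2C_1)$. Then $\|V\|_{\cX^s}\le2C_1\eps$, so $\mathcal T$ maps $\cX_\delta$ into itself if $2C_1\eps\le\delta$. We assume this from now on.

{\bf Step 3: contraction and regularity.} If $V_i=\mathcal T\hat V_i$, then
\[
|\cL[\hat V_1](V_1-V_2)|=|(\cL[\hat V_2]-\cL[\hat V_1])V_2|\le C|\hat V_1-\hat V_2| .
\]
By \eqref{E}, $\mathcal T$ is a contraction in $L^2(M_T,\omega)$ for large $\lambda$. So the iterates $V^j=\mathcal T^j0$ converge in $L^2$ to some $V$.

We claim that they are bounded in every $\cX^k$. Suppose this is true for $k-1\ge s$. Then $[V^j]_{k^*}$ is bounded, by \eqref{sob}. For a large fixed $\lambda$, \eqref{L1} gives
\[
\lambda^{-1}\sup_t\|u^{j+1}\|_k^2+\int_0^T\|V^{j+1}\|_k^2\le C+\frac12\int_0^T\|V^j\|_k^2 ,
\]
so the left side is bounded in $j$. Then \eqref{L2} gives $\|w^{j+1}\|_{k-1}\le C+\frac12\|w^j\|_{k-1}$. This proves the claim.

By interpolation we may pass to the limit. Thus $U=U_0+V=(r,n)$ solves \eqref{mod}, with $r(\cdot,0)=r_0+u_0$ and $n=\nu$ on $\Gamma_T$, and all space derivatives of $r$, $n$ and $r_t$ are bounded. The field $n(\cdot,t)$ is obtained from $r(\cdot,t)$ through \eqref{ode}. The map from the starting point and the curve parameter to $x$ is the flow of a transversal field with bounded derivatives, so its Jacobian is bounded away from zero. By the inverse function theorem, $n$ has as many time derivatives as $r$, with values in $C^\infty(M)$. The first equation then gives one more to $r$. Hence $U$ is smooth.

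Let $\varphi$ be given by Lemma \ref{equiv}(b). In $\{z\le z_*\}$ the pair $U$ solves \eqref{sym}, and differentiating $|D\varphi|=c(r^2)$ in time gives $n\cdot D\varphi_t=c'(r^2)\dv(q(r^2)n)$. Since $\|V\|_{\cX^s}\le2C_1\eps$, as $\eps\to0$ we have, uniformly in $t$,
\begin{equation}\label{conv}
U\to U_0\ \text{ in }C^3(M),\qquad \varphi\to\sigma\ \text{ and }\ \varphi_t\to\theta\ \text{ in }C^1(\{z\le z_*\}).
\end{equation}
The first equation can also be written as
\begin{equation}\label{tr}
r_t+(\chi n_0-vn)\cdot Dr=r\,\big(rv'\,n\cdot Dr+\tfrac12v\dv n\big),
\end{equation}
so the zeros of $r$ are transported by the field $\chi n_0-vn$. Finally, if $U'$ is the solution with datum $u_0'$, then
\begin{equation}\label{diff}
|\cL[V](U'-U)|\le C|U'-U|,\qquad \sup_t\|r'-r\|_{L^2}+\|n'-n\|_{L^2(M_T)}\le C\|u_0'-u_0\|_{L^2}.
\end{equation}
The first inequality follows by subtracting the equations, and the second from \eqref{E}.

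{\bf Step 4: return to \eqref{P} without turning points.} In the setting of Theorem \ref{T1} we may choose $M\subset\cR_1$, by Lemma \ref{geo}. Then $\Phi$ is injective on $M$, and we regard $M$ as a subset of $\Om$. Take $a$ and $O_*$ from Lemma \ref{ver} with $O=\{z<z_*\}$. Take $M_1\subset O_*$ and $u_0=r_1-r_0$. For small $\eps$ we have $|\varphi-\phi_0|\le a/2$ and $n\cdot D(\sigma-b_1)>0$.

By \eqref{struct}, a backward characteristic of \eqref{tr} that starts outside $M_1$ meets neither $M_1$ nor $\{z=1\}$. Hence $r=0$ outside $M_1$, and we extend $r$ by zero to $\Om$. Let $\phi$ be the cost of $r^2$. The integral curves of $-n$ give $\phi\le\varphi$, and Lemma \ref{ver} gives $\varphi\le\phi$ in $O_*$. So $r^2$ solves \eqref{P}. The stability estimate is \eqref{diff}.

The number $\eps$ is small when $\overline T$ and $\eps_0$ are small. If $r_0=0$, then $f=0$, and we may take $T=T_0$. Along the flow of $-vn$ the function $z$ decreases at a rate bounded below independently of $T_0$. So, if $T_0$ is large, $r$ vanishes before time $T_0$, and we continue it by zero.

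For uniqueness, let $r'$ be another smooth solution, equal to $r$ up to some time $t_0\geq0$. For $t$ near $t_0$, system \eqref{ode} with $r'$ defines a smooth field $n'$ and a potential $\varphi'$ on $\{z\le z_*\}$, close to $n$ and $\varphi$. As above, $\varphi'$ is the cost of $(r')^2$ in $O_*$. The flux of a solution is bounded by $v(0)\rho$, so its support spreads with speed at most $v(0)$. Hence, for a short time, $r'$ is supported in a compact subset of $O_*$. By Lemma \ref{equiv}, $U'=(r',n')$ solves \eqref{sym} on $\{z\le z_*\}$. The proof of \eqref{E} applies to $U'-U$ on this set, because $r=r'=0$ on $\{z=z_*\}$ and the boundary term there is nonnegative. So $r'=r$ beyond $t_0$. This proves Theorem \ref{T1}.

{\bf Step 5: the crowd splits at the turning points.} Assume (A4), and let $u_0$ vanish in a neighbourhood of $\cR\cap M$. The choice $u_0=0$ is enough for existence; the general case is needed in Section \ref{counter}. By \eqref{ode}, $U(\cdot,0)=U_0$ and $\varphi(\cdot,0)=\sigma$ on $\cR\cap M$. Let $Y_t$ be the flow of $-v(r^2)n$, and let $P_t=\Phi\circ Y_t$.

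Fix $x_*\in S$ and a ball as in Lemma \ref{geo}(b). Let $n_i,\theta_i,\beta_1,\beta_2$, $v_*=v(\rho_0)$ and $c_*=c(\rho_0)$ be evaluated at $x_*$. We write $o(1)$ for quantities that tend to zero with $T$, $\eps$ and the radius of the ball. Along trajectories the derivative of $\varphi$ is $\varphi_t-vc$. So, by \eqref{conv},
\[
P_t\iota_i(x)=x+t\big(-v_*n_i+o(1)\big),\qquad
\varphi(Y_t\iota_i(x),t)=\varphi(\iota_i(x),0)+t\big(\theta_i-v_*c_*+o(1)\big),
\]
and both factors of $t$ are uniformly Lipschitz in $x$. Let $\xi=\iota_i(x)$ and $\xi'=\iota_j(x')$ be routes, and put
\[
\Delta^2=|x-x'|^2+t^2v_*^2|n_i-n_j|^2 .
\]
We use the Lipschitz bounds if $i=j$, and the fact that $n_i\ne n_j$ otherwise. This gives
\begin{align}
P_t\xi-P_t\xi'&=x-x'-tv_*(n_i-n_j)+o(1)\Delta,\notag\\
\varphi(Y_t\xi,t)-\varphi(Y_t\xi',t)&=\phi_0(x)-\phi_0(x')+t(\theta_i-\theta_j)+o(1)\Delta .\label{val}
\end{align}
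Since $(\sigma_i-\sigma_j)(x)\le0\le(\sigma_i-\sigma_j)(x')$, we have $(n_i-n_j)\cdot(x-x')\le o(1)|x-x'|$. Therefore
\begin{equation}\label{sep}
|P_t\xi-P_t\xi'|\ge(1-o(1))\Delta .
\end{equation}
Now let $\xi,\xi'\in\cR_2$. Then $x'$ has a second route $\iota_l(x')$ with $l\ne j$, and
\[
\phi_0(x)\le\tfrac12(\sigma_j+\sigma_l)(x)\le\phi_0(x')+(\beta_1+o(1))|x-x'| .
\]
The same holds with $x$ and $x'$ exchanged. By \eqref{val}, the Cauchy--Schwarz inequality and \eqref{sep},
\begin{equation}\label{lip}
|\varphi(Y_t\xi,t)-\varphi(Y_t\xi',t)|\le\Big(\sqrt{\beta_1^2+\beta_2^2}+o(1)\Big)|P_t\xi-P_t\xi'| .
\end{equation}

Cover $S$ by finitely many balls on whose doubles the error terms are small enough, and let $O'$ be their union. Let $\cR'$ be the set of routes of points of $O'$; we may assume $\cR'\subset\{z<z_*\}$. By (A4), \eqref{sep} and \eqref{lip}, there are $\varrho>0$ and $L<c(0)$ such that the following holds for small $T$ and $\eps$ and for $0<t\le T$. The map $P_t$ is injective on $\cR'$, so we can define $\psi(P_t\xi)=\varphi(Y_t\xi,t)$ for $\xi\in\cR'$. Moreover, on the set $\Sigma_t=P_t(\cR'\cap\cR_2)$,
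\begin{equation}\label{lip2}
|\psi(X)-\psi(X')|\le L|X-X'|\qquad\text{whenever }|X-X'|\le\varrho .
\end{equation}

{\bf Step 6: optimality and admissibility.} Choose a neighbourhood $O$ of $S$ with $\overline O\subset O'$. Take $a$ and $O_*$ from Lemma \ref{ver}, and take $M_1$ so thin that $\Phi(M_1)\subset O_*$ and Lemma \ref{geo}(c) holds. Put $g=g_0\circ Y_t^{-1}$, so that $G_t=\{g(\cdot,t)>0\}$. Since $n_0\cdot Dg_0=-c(\rho_0)$, for small $T$ and $\eps$ there is $\alpha_1>0$ such that, almost everywhere,
\begin{equation}\label{trans}
g_t=v\,n\cdot Dg,\qquad n\cdot Dg\le-\alpha_1,\qquad n_0\cdot Dg\le-\alpha_1 .
\end{equation}
We may also assume that $g\ge\alpha_1$ on $\Gamma_T$ and that $\Phi(G_t)\subset O_*$.

Define $\rho\circ\Phi=r^2$ on $G_t$, and $\rho=0$ outside $\Phi(G_t)$. Let $\phi$ be the cost of $\rho$. By \eqref{tr}, $r=0$ on $Y_t(\cR'\setminus\widehat S)$. Since $\widehat S\cap\cR_1\subset G$, it follows that $|D\psi|=c(\rho)$ on the whole open set $\Omega_t=P_t(\cR'\cap\cR_1)$.

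We extend $\psi$ to the gap $O\setminus\Omega_t$. Let $x$ be in the gap, and let $\xi$ be a route of $x$. The curve $t'\mapsto Y_{t'}^{-1}\xi$, $0\le t'\le t$, starts in $\cR$ and ends outside $\cR_1$, so it meets $\cR_2$. Hence $\dist(x,\Sigma_t)\le Ct$. For $\dist(x,\Sigma_t)<\varrho'$ put
\[
\psi^*(x)=\inf\{\psi(X)+c(0)|x-X|:\ X\in\Sigma_t,\ |x-X|<\varrho/2\},
\]
where $\varrho'$ is fixed with $(c(0)+L)\varrho'<(c(0)-L)\varrho/4$. By \eqref{lip2}, the points $X$ with $|x-X|\ge\varrho/4$ do not affect the infimum. So $\psi^*$ is locally $c(0)$-Lipschitz, and $\psi^*=\psi$ on $\Sigma_t$. For small $T$ it is defined near the gap, and we set $\psi=\psi^*$ in the gap.

The boundary of $\Omega_t$ in $O$ lies in $\Sigma_t$, so $\psi$ is continuous in $O$. To check \eqref{sub} for a short curve, cut the curve at its first and last points in the gap. Use $|D\psi|=c(\rho)$ on the two outer parts, and use $\psi^*$ and $c(0)\le c(\rho)$ on the middle part. For small $T$ and $\eps$ we also have $|\psi-\phi_0|<a$. Lemma \ref{ver} now gives $\varphi\le\phi\circ\Phi$ on $G_t$. Conversely, by \eqref{trans}, the integral curve of $-n(\cdot,t)$ from a point of $G_t$ stays in $G_t$ until it reaches the exit, and its cost is $\varphi$. Thus $\phi\circ\Phi=\varphi$ on $G_t$.

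It remains to prove \eqref{ent}. For $t>0$ the map $\Phi$ is injective on $\overline{G_t}$. So locally $\rho$ is either zero or equal to $r^2\mathbf 1_{\{g>0\}}$ in one chart. The smooth function $r^2$ satisfies \eqref{ent} with equality. Let $H$ be a smooth nondecreasing approximation of the Heaviside function. Multiply $\cE(r^2)$, $\cF(r^2)$ and $(\cE'q)(r^2)$ by $H(g)$. The left side of \eqref{ent} then becomes $H'(g)\,(v\cE-\cF)(r^2)\,n\cdot Dg$. This is nonpositive, by \eqref{trans} and
\[
(v\cE-\cF)(\rho)=\int_0^\rho\cE''(k)\,k\,\big(v(k)-v(\rho)\big)\,dk\ge0 .
\]
In the limit we obtain \eqref{ent}, and the choices $\cE(\rho)=\pm\rho$ give the conservation law. The turning points in $K$ form a null set, so $\rho\in C([0,T];L^1)$ and $\rho(0)=\rho_0$. The exit condition follows from (A2) and \eqref{conv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
Let $N=-Dg$. By \eqref{trans}, the energy flux of a vector $W=(u,w)$ through the rear edge is
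\[
Q(W):=-g_tu^2+A(U;N)W\cdot W=-v'\,(n\cdot N)(ru)^2-v\,(ru)\,\Pi N\cdot w+\kappa\,(n\cdot N)|w|^2 .
\]
As a quadratic form in $(ru,w)$ it is positive definite if $|\Pi N|^2<\mu\,(n\cdot N)^2$. At time zero, on the part $\iota_i(\{\sigma_i=\sigma_j\})$ of the edge, $N$ is a positive multiple of $n_i-n_j$, and
\begin{equation}\label{angle}
\frac{|\Pi N|^2}{(n_i\cdot N)^2}=\frac{1+n_i\cdot n_j}{1-n_i\cdot n_j}=\frac{|n_i+n_j|^2}{|n_i-n_j|^2}.
\end{equation}
Near the part $\{\sigma=b_1\}$ of the edge we have $r_0=0$, and this is preserved by the flow. Assume \eqref{U}, and take $M_1$ thin and $\overline T$ small. Then the solution $U^1$ constructed above satisfies, for some $\alpha_2>0$,
\begin{equation}\label{flux}
Q(W)\ge\alpha_2|w|^2\qquad\text{a.e.\ where $g$ is small and positive}.
\end{equation}

Let $U^2$ describe another piecewise smooth solution. We mark the objects attached to the two solutions by upper indices. By Lemma \ref{equiv}, $U^2$ solves \eqref{sym} in $G_t^2$, and its second component is $\nu$ at the exit. Suppose that $U^1=U^2$ on $G^1_t$ for all $t\le t_0$. This is true for $t_0=0$. At time $t_0$ the two solutions and their inverse flows agree, with their space derivatives, on $\overline{G^1_{t_0}}$. So \eqref{trans} and \eqref{flux} also hold for $U^2$ on a short interval $[t_0,t_1]$, with smaller constants.

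On this interval let $W=U^2-U^1$, and put
\[
\zeta_\alpha=\min(g^1,g^2)-\alpha(t-t_0),\qquad \mathcal D_\alpha=\{\zeta_\alpha>0\},\qquad m=\sup_{\mathcal D_0}|W|\le C(t_1-t_0).
\]
In $\mathcal D_0$ we have $|EW_t+\sum_jA(U^1;e_j)\partial_jW|\le C|W|$. Repeat the proof of \eqref{E} with the weight $\omega H(\zeta_\alpha)$, where $H$ vanishes on $(-\infty,0]$ and increases to $1$ on a short interval. Where the minimum in $\zeta_\alpha$ is attained by $g^l$, the only new term on the left side is
\[
\omega H'(\zeta_\alpha)\big(\alpha u^2+Q^l(W)+O(|W|^3)\big).
\]
The cubic error comes from replacing $A(U^1;\cdot)$ by $A(U^l;\cdot)$. Take $\alpha=C_2m$ with $C_2$ large, and then $t_1-t_0$ so small that $\alpha\le\alpha_2$. The new term is nonnegative. Hence $W=0$ in $\mathcal D_\alpha$.

By \eqref{trans}, moving along $-n_0$ shows that each point of $\mathcal D_0$ is within distance $C\alpha(t_1-t_0)$ of $\mathcal D_\alpha$. Since $W$ is Lipschitz, $m\le C(t_1-t_0)m$. So $m=0$ if $t_1$ is close to $t_0$. Two trajectories from the same point of $G$ stay in the open set $\mathcal D_0$ as long as they coincide. Therefore they coincide up to $t_1$, and so do the two solutions. By continuation, the solutions agree on $[0,T]$.
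\end{proof}

\begin{remark}
The theorems do not cover rough data, walls, focal points inside the crowd, or turning points where (A4) fails. Uniqueness is proved only in the smooth and piecewise smooth classes specified above.
\end{remark}

\subsection{Acute turning angles: a counterexample to uniqueness}\label{counter}
We prove Theorem \ref{T2}(iii). The part $M\setminus\cR$ of the tube carries no pedestrians, and we are free to change the datum there. We show that a wave placed there overtakes the rear edge and enters the crowd.

Place the given point at the origin and work in the chart $\iota_1$. Let $U=U_0+V$ be the solution with $u_0=0$, and let $U_*=(r_*,n_1)$ be its value at $(0,0)$. A star denotes evaluation at $U_*$. For $n_1\cdot\eta>0$ put
\[
\tau(\eta)=q'_*\,n_1\cdot\eta+k_*\frac{|\Pi\eta|^2}{n_1\cdot\eta},\qquad
R(\eta)=\Big(1,\frac{r_*v_*}{2\kappa_*}\frac{\Pi\eta}{n_1\cdot\eta}\Big),\qquad k_*=\frac{r_*^2v_*^2}{4\kappa_*}>0 .
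\]
Then
\begin{equation}\label{disp}
\big(\tau(\eta)E+A(U_*;\eta)\big)R(\eta)=0 .
\end{equation}
From now on $\tau$, $R$ and their derivatives are evaluated at $N=n_1-n_2$. We have $v_*-q_*'=k_*\mu_*$, and $N\cdot D\tau=\tau$ by homogeneity. So \eqref{angle} and the hypothesis of (iii) give
\[
\ell_0:=N\cdot(D\tau-v_*n_1)=k_*\,\frac{|\Pi N|^2-\mu_*(n_1\cdot N)^2}{n_1\cdot N}>0 .
\]
Choose $\zeta\in C_c^\infty(\{0<N\cdot x<\ell_0\})$ with $\zeta\not\equiv0$. For small $h<T$ and $0\le t\le h$, define
\[
a=\zeta\Big(\frac{x+tD\tau}h\Big),\qquad
W_h=\operatorname{Re}\Big\{e^{i(N\cdot x+\tau t)/h^{3/2}}\Big(aR-ih^{3/2}\sum_j\partial_ja\,\partial_{\eta_j}R\Big)\Big\}.
\]
The first component of $W_h$ is $u_h=a\cos\big((N\cdot x+\tau t)/h^{3/2}\big)$.

Apply to $W_h$ the operator $E\partial_t+\sum_jA(U_*;e_j)\partial_j$. The terms of order $h^{-3/2}$ cancel by \eqref{disp}. The terms of order $h^{-1}$ cancel by the derivative of \eqref{disp} in $\eta$, since $a_t=D\tau\cdot Da$. What remains is $O(h^{3/2}h^{-2})$. On the support of $a$ we have $|U-U_*|\le Ch$ and $|DW_h|\le Ch^{-3/2}$. Hence
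\begin{equation}\label{err}
|\cL[V]W_h|\le Ch^{-1/2}\mathbf 1_{\supp a}.
\end{equation}

Near the origin, $\cR=\{\sigma_1\le\sigma_2\}$, $G=\{\sigma_1<\sigma_2\}$, and $\sigma_1-\sigma_2=c_*N\cdot x+O(|x|^2)$. So $\supp a(\cdot,0)$ is disjoint from $\cR$. On the other hand, if $x=h(x'-D\tau)$ with $x'\in\supp\zeta$, then
\[
N\cdot Y_h^{-1}x=N\cdot(x+hv_*n_1)+O(h^2)=h(N\cdot x'-\ell_0)+O(h^2).
\]
So the compact set $K_h=\supp a(\cdot,h)$ lies in $G_h$ for small $h$.

Let $U_e=(r_e,n_e)$ be the solution with $u_0=e\,u_h(\cdot,0)$, where $e>0$ is small in terms of $h$. By Steps 5 and 6 it gives a piecewise smooth entropy solution $\rho_e$ on $[0,T]$, with the same datum $\rho_0$. Apply \eqref{E} on $[0,h]$, with $\lambda=1/h$, to $(U_e-U)/e-W_h$. Its first component vanishes at $t=0$, and its second component vanishes at the exit. The constant in the first inequality of \eqref{diff} does not depend on $h$ or $e$. On $\supp a$ the weight $\omega$ varies by a bounded factor. So \eqref{err} gives
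\[
\int_{K_h}\Big|\frac{r_e-r}e-u_h\Big|^2(x,h)\,dx\le Ch\cdot h^{-1}\cdot h^{d+1}=Ch^{d+1}.
\]
But $\int u_h^2(x,h)\,dx\ge h^d/C$. Fix $h$ small. Then $r_e(\cdot,h)\not\equiv r(\cdot,h)$ on $K_h$ for all small $e$.

By \eqref{diff} and the uniform Lipschitz bounds in space, $r_e\to r$ and the flows converge uniformly as $e\to0$. So $K_h$ also lies in the set $G_h$ of the perturbed solution. Since $r\ne0$ on $K_h$, the densities $\rho_e(\cdot,h)=r_e^2$ differ from $\rho(\cdot,h)$ on $K_h$ and converge to it. Hence infinitely many of them are distinct. \qed

\begin{remark}
By the formula for $Q$, condition \eqref{U} says that no wave of the coupled system enters the crowd through its rear edge. Kruzhkov's inequalities treat $n$ as given and do not detect this. When \eqref{U} is reversed, an admissibility criterion for the coupled system might reject all our solutions and select one with a different structure. We do not construct such a solution.
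\end{remark}

\section{Some evacuation problems with the travel-time cost}\label{appl}
In this section $v=1-\rho$ and $c=1/(1-\rho)$. Then (A1) holds, the exit condition in (A2) is $\rho_0<1/2$ on $\Gamma$, and \eqref{U} is $n_i\cdot n_j<0$.

For fixed $K$, conditions (A2)--(A4) and \eqref{U} are stable under $C^3$-small perturbations of $r_0$ supported in $K$. So is the absence of turning points in $K$. To see this, let the data converge in $C^3$ and let $x_k\to x$ in $K$. The maps $\Phi$ converge locally in $C^2$, and every limit of routes of $x_k$ is a route of $x$. Since the limit routes are non-focal, the routes of $x_k$ are non-focal for large $k$, and distinct routes have distinct limits. The quantities $n_i$ and $\theta_i$ converge, so the strict inequalities persist.

Here are two examples with densities that need not be small. First, let $\Omega$ be a ball, and let $\rho_0$ be any radial datum that satisfies (A2) and vanishes near the centre. The routes are radii, so Theorem \ref{T1} applies to all nearby data, radial or not, that vanish in a fixed ball around the centre.

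Second, let $\Omega=\{R_1<|x|<R_2\}$, $K=\Om$ and $\rho_0\equiv\bar\rho\in(0,1/2)$. The turning set is the middle sphere. There $n_1=-n_2$ and $|\theta_1-\theta_2|=(d-1)c'(\bar\rho)q(\bar\rho)\log(R_2/R_1)$. Hence (A4) reads
\[
(d-1)\,\bar\rho\,\log(R_2/R_1)<2(1-\bar\rho)^2 .
\]
Under this condition every smooth datum close to $\bar\rho$ in $C^3$ has a unique piecewise smooth solution for a short time.

For dilute crowds the hypotheses involve only the shape of $\Omega$. When $r_0=0$, the routes are the segments to the nearest boundary points. Let $F$ be the set of points for which one of these segments is focal. It is compact and has Hausdorff dimension at most $d-2$, see \cite{MM}.

\begin{theorem}\label{dilute}
Let $K\subset\Om\setminus F$ be compact. If $r_0$ is smooth, supported in $K$ and small enough in $C^3$, then \eqref{P} has a piecewise smooth entropy solution for a short time. It is the only piecewise smooth solution if, for every $x\in K$, any two nearest boundary points are seen from $x$ under an angle larger than $\pi/2$.
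\end{theorem}
\begin{proof}
For the zero datum $\beta_1<c(0)$ and $\beta_2=0$. Use the stability of the hypotheses and Theorem \ref{T2}.
\end{proof}

\subsection{The elliptic room}
Let $\Omega=\{x_1^2/a^2+x_2^2/b^2<1\}\subset\R^2$ with $a>b$. Put
\[
x_F=\frac{a^2-b^2}a,\qquad x_c=\frac{a^2-b^2}{\sqrt{a^2+b^2}}<x_F .
\]
The set $F$ consists of the two points $(\pm x_F,0)$, and the Euclidean turning set is the open segment between them. The nearest boundary points of $(x_F\cos\vartheta,0)$ are $(a\cos\vartheta,\pm b\sin\vartheta)$. So $n_1\cdot n_2$ has the sign of $b^2\cos^2\vartheta-a^2\sin^2\vartheta$, which is the sign of $|x_1|-x_c$.

\begin{corollary}
Let $\zeta\in C^\infty(\Om)$ be even in $x_2$ and vanish near $(\pm x_F,0)$. Let $\rho_0=e^2\zeta^2$ with $e>0$ small. Then the following holds for all small $T$.
\begin{itemize}
\item If $\supp\zeta$ does not meet $\{x_c\le|x_1|\le x_F,\ x_2=0\}$, problem \eqref{P} has exactly one piecewise smooth solution.
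\item If $\zeta(x_1,0)\ne0$ for some $x_1$ with $x_c<|x_1|<x_F$, it has infinitely many piecewise smooth entropy solutions.
\end{itemize}
\end{corollary}
\begin{proof}
The first claim follows from Theorem \ref{dilute}. In the second case, each route of $(x_1,0)$ is close to one of the two Euclidean routes, and at most one is close to each. By symmetry there are exactly two. They satisfy $n_1\cdot n_2>0$, so Theorem \ref{T2}(iii) applies.
\end{proof}

\appendix
\section{Appendix}
\begin{proof}[Proof of Proposition \ref{lin}]
Write $A(\eta)=A_\chi(U_0+\hat V;\eta)$, $A^j=A(e_j)$ and $\hat n=n_0+\hat w$.

\emph{The energy inequality.} By symmetry of the matrices,
\[
2\omega\,\cL V\cdot V=\partial_t(\omega u^2)+\sum_j\partial_j(\omega A^jV\cdot V)+\omega\Big(\lambda\big(\Lambda E+A(Dz)\big)+2B-\sum_j\partial_jA^j\Big)V\cdot V .
\]
Integrate over $M\times(0,t)$ and use \eqref{struct}. For large $\lambda$ the last term is at least $\frac12\lambda\alpha_0\omega|V|^2$. The boundary term on $\{z=1\}$ is nonnegative. On $\{z=0\}$ we have $\hat n=\nu$, and the boundary term is $\omega(q'u^2-\kappa|w|^2)$. Young's inequality gives \eqref{E}. Uniqueness in (b) follows.

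\emph{Existence.} We use the following result \cite{RM}. Consider a linear symmetric hyperbolic system with smooth coefficients on a smooth bounded domain, with non-characteristic boundary and smooth maximal nonnegative boundary conditions. For every smooth source that vanishes for negative times, there is a smooth solution that vanishes for negative times. The result applies to $M$, which is diffeomorphic to a collar of $\Gamma$ in $\R^d$.

Extend $\hat V$ smoothly to all $t\in\R$, keeping $\hat w=0$ on $\{z=0\}$ and \eqref{struct} with a smaller $\alpha_0$. Problem \eqref{LP} determines all time derivatives of $V$ at $t=0$. Indeed, suppose that $\partial_t^ju$ and the lower time derivatives of $V$ are known. The second equation, differentiated $j$ times, is a linear differential equation for $\partial_t^jw$ along the integral curves of $\hat n$, with zero value on $\{z=0\}$. The first equation then gives $\partial_t^{j+1}u$. By Borel's lemma there is a smooth $V^a$ that satisfies the initial and boundary conditions and for which $F^a=(f,0)-\cL V^a$ vanishes to infinite order at $t=0$.

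With the new time $t'=t+z/\Lambda$, the coefficient of $\partial_{t'}$ in $\cL$ is $E+A(Dz)/\Lambda$, which is positive definite. The outward boundary matrix is positive definite on $\{z=1\}$. On $\{z=0\}$ it is $\operatorname{diag}(q',-\kappa I)$, for which $w=0$ is a maximal nonnegative condition. The source $F^a\mathbf 1_{\{t>0\}}$ is smooth and vanishes for $t'\le0$. So there is a smooth $V'$ with $\cL V'=F^a\mathbf 1_{\{t>0\}}$, $w'=0$ on $\{z=0\}$, and $V'=0$ for $t'\le0$. Inequality \eqref{E} on $[-1/\Lambda,0]$ shows that $V'=0$ for $t\le0$. Hence $V^a+V'$ solves \eqref{LP}.

\emph{Proof of \eqref{L1}.} Let $|I|\le k$. The commutator $[Z^I,\cL]V$ is a sum of products of a smooth function of $(\xi,\hat V)$, some derivatives of $\hat V$, and one derivative of $V$. Each factor has order at most $k$, and the total order is at most $k+1$. So at most one factor has order above $k^*$, and
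\begin{equation}\label{C1}
|\cL Z^IV|\le C\big([f]_k+[V]_k+m[\hat V]_k\big).
\end{equation}
Let $[V]_{p,j}$ be the sum of $|Z^IV|$ over the words of length $p$ that contain $Z_0$ exactly $j$ times. On $\Gamma_T$ we have $[w]_{p,0}=0$. Since $\hat n\cdot Dz>0$, the second equation can be solved for $Z_0w$:
\[
Z_0w=a_0Z_0u+\sum_{i\ge1}a_iZ_iV+a'V .
\]
The coefficients are smooth functions of $(\xi,\hat V)$. The vector $a_0$ is a multiple of $(I-\hat n\otimes\hat n)Dz$, so it vanishes on $\Gamma_T$. Differentiating this identity, we get for $1\le j\le p\le k$
\begin{equation}\label{C2}
[w]_{p,j}\le C\big(|a_0|\,[u]_{p,j}+[V]_{p,j-1}+[V]_{p-1}+m[\hat V]_{p-1}\big).
\end{equation}
Apply \eqref{E} to the functions $Z^IV$, in the lexicographic order of $(p,j)$. By \eqref{C2}, the boundary term on the right side is at each stage controlled by $m[\hat V]_{k-1}$ and by boundary terms of earlier stages. Using \eqref{C1}, we find that the left side of \eqref{L1} is at most
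\[
C\Big(\|u_0\|_{H^k}^2+\frac1\lambda\int_0^T\big(\|f\|_k^2+\|V\|_k^2+m^2\|\hat V\|_k^2\big)+m^2\int_{\Gamma_T}\omega[\hat V]_{k-1}^2\Big).
\]
The term with $\|V\|_k$ is absorbed for large $\lambda$. Integrating $\partial_z\big((1-z)\omega|Z^I\hat V|^2\big)$ gives
\[
\int_{\Gamma_T}\omega[\hat V]_{k-1}^2\le C\int_0^T\big(\lambda\|\hat V\|_{k-1}^2+\lambda^{-1}\|\hat V\|_k^2\big).
\]
This proves \eqref{L1}.

\emph{Proof of \eqref{L2}.} Fix $t$. If $W=0$ on $\{z=0\}$, integrating $\dv(\omega|W|^2\hat n)$ over $M$ gives $\lambda\|W\|_0\le C\|(\hat n\cdot D)W\|_0$ for large $\lambda$. Take $W=Z^Iw$, where $|I|\le k-1$ and $I$ does not contain $Z_0$. By the second equation,
\[
|(\hat n\cdot D)Z^Iw|\le C\big([u]_k+[w]_{k-1}+m[\hat V]_{k-1}\big).
\]
Induction on \eqref{C2} gives the pointwise bound
\[
[w]_{k-1}\le C\Big(\sum_{p\le k-1}[w]_{p,0}+[u]_{k-1}+m[\hat V]_{k-2}\Big).
\]
Combining these three inequalities,
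\[
\|w\|_{k-1}\le C\lambda^{-1}\big(\|u\|_k+\|w\|_{k-1}+m\|\hat V\|_{k-1}\big)+C\big(\|u\|_{k-1}+m\|\hat V\|_{k-2}\big).
\]
For large $\lambda$ this gives \eqref{L2}.
\end{proof}

\end{document}
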